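\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Classical {\sc kam} theory and the co--existence of maximal and whiskered tori in the three--body problem}
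\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the co--existence theorem stated by Pinzari and Liu. Near the circular, co--planar configuration of the planetary three--body problem with retrograde outer planet, there is an open set which is almost filled by maximal tori, and whose planar section is almost filled by whiskered tori. The only {\sc kam} theorem we use is the classical, non--degenerate one. Our set lies at a different secular resonance from the one originally proposed. We show that the estimate on maximal tori fails at the original one.
\end{abstract}
\tableofcontents

\section{Overview}

\paragraph{1.1 Two lifting theorems for properly--degenerate systems}
Let $\cU\subset\R^n\times\R^{2m}$ be open and bounded, and let
\[
H_\mu(\Lambda,\lambda,z)=h(\Lambda)+\mu f(\Lambda,\lambda,z;\mu),\qquad \det h''\neq0,
\]
be real--analytic for $(\Lambda,z)\in\cU$, $\lambda\in\T^n$ and $\mu$ near $0$. We denote by $F(\Lambda,z)$ the $\lambda$--average of $f$ at $\mu=0$, and regard it as a Hamiltonian in $z$ with parameter $\Lambda$.

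A \emph{Diophantine torus} is an embedded invariant torus on which the flow is analytically conjugate to a linear flow with Diophantine frequency. It is a \emph{Kolmogorov torus} if it is $\{J=0\}$ in analytic canonical coordinates $(J,\psi)$ in which the Hamiltonian reads
\[
\text{const}+\omega\cdot J+\tfrac12J\cdot B(\psi)J+O(|J|^3),\qquad\det\langle B\rangle\ne0 .
\]
Brackets denote averages over angles.\footnote{All the unions of tori below are $\sigma$--compact, jointly with parameters, and hence measurable: bound the constants in their definitions and apply Montel's theorem.}

\begin{theorem}\label{lift}
Let $E\subset\cU$ be measurable. Assume that, for every $(\Lambda,z)\in E$, the point $z$ lies on a Kolmogorov torus of $F(\Lambda,\cdot)$. Then the part of $E\times\T^n$ not covered by Lagrangian Diophantine tori of $H_\mu$ has measure tending to $0$ as $\mu\to0$.
\end{theorem}

Now let $f$ depend on one more canonical pair $\xi\in\R^2$, near $0$, and be even in $\xi$, so that $\{\xi=0\}$ is invariant. We call an invariant torus $\cT\subset\{\xi=0\}$ \emph{hyperbolic} if there is an analytic quadratic form $V$ in $\xi$, with coefficients depending on the other variables, such that on $\cT$ the form $V$ is indefinite and the quadratic part in $\xi$ of $\dot V$ is positive definite. This notion is invariant under changes of coordinates commuting with $\xi\to-\xi$.

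\begin{theorem}\label{whisk}
Assume that, for every $(\Lambda,z)\in E$, the point $z$ lies on a Kolmogorov torus of $F(\Lambda,\cdot)|_{\xi=0}$ which is hyperbolic for $F(\Lambda,\cdot)$. Then the part of $E\times\T^n$ not covered by hyperbolic Diophantine tori of $H_\mu$, Lagrangian in $\{\xi=0\}$, has measure tending to $0$ as $\mu\to0$. Each such torus $\cT$ has analytic local stable and unstable manifolds $\cW_{\rm s}$, $\cW_{\rm u}$ of dimension $\dim\cT+1$, with $\cW_{\rm s}\cap\cW_{\rm u}=\cT$. Their orbits tend to $\cT$ exponentially, in the future and in the past respectively.
\end{theorem}

Two comments are in order.
\begin{itemize}
\item[(i)] Since Arnold \cite{A63}, proper degeneracy has often been treated by a dedicated {\sc kam} iteration with two scales \cite{CP10}, which Pinzari and Liu \cite{PL} extended to hyperbolic directions. The statements above give no rate in $\mu$. The application needs none, and they can therefore be proved one torus at a time, by dominated convergence. The whiskers need no {\sc kam} theory, because the tori are found inside an invariant manifold.
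\item[(ii)] Combining a high--order normal form at a Diophantine torus with {\sc kam} theory is a known device \cite{MG95,EFK15}. So is high--order averaging as a preparation for {\sc kam} theory in the three--body problem \cite{F02,Z14}. Hyperbolic quasi--periodic motions in that problem, at large inclination, go back to Jefferys and Moser \cite{JM66}.
\end{itemize}

\paragraph{1.2 Application to the three--body problem}
For masses $m_0,\mu m_1,\mu m_2$, the heliocentric Hamiltonian is
\begin{equation}\label{helio}
{\rm H}=\sum_{j=1}^2\Big(\frac{|y^{(j)}|^2}{2{\rm m}_j}-\frac{{\rm m}_j{\rm M}_j}{|x^{(j)}|}\Big)
+\mu\Big(\frac{y^{(1)}\cdot y^{(2)}}{m_0}-\frac{m_1m_2}{|x^{(1)}-x^{(2)}|}\Big),
\end{equation}
with ${\rm M}_j=m_0+\mu m_j$ and ${\rm m}_j=m_0m_j/{\rm M}_j$. Let $a_1<a_2$ be the semi--major axes, $\Lambda_j={\rm m}_j\sqrt{{\rm M}_ja_j}$ and $k=\Lambda_1/\Lambda_2$. In the \emph{outer retrograde configuration} the planets describe co--planar circles in opposite senses, and $k>1$. The following result was conjectured in \cite{P18} and is the main statement of \cite{PL}. Its quantitative form is Theorem~\ref{main}.

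\medskip\noindent{\bf Theorem A}\ \emph{If the semi--axes ratio and the planetary masses are small, there is an open set, close to the outer retrograde configuration, which is mostly filled by $5$--dimensional quasi--periodic motions. After reduction of rotations, its planar section is mostly filled by $3$--dimensional tori with $4$--dimensional stable and unstable manifolds.}
\medskip

The coordinates, and the idea of looking for whiskered tori among planar motions, are taken from \cite{P18,PL}. We depart from these papers in the location of the set. They work at $k\simeq2$, where the quadrupole term makes planar retrograde motions unstable, as found by Lidov and Ziglin \cite{LZ76}. Proposition~\ref{ratio2} shows that the bound on maximal tori is false there. Thus, if that location is read as part of the theorem of \cite{PL}, the theorem needs correction. We prove it with this restriction removed, keeping its hypotheses and both of its measure bounds.

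We work instead at $k\simeq5$. There the octupole term opens a thin zone of parametric instability, while the quadrupole term supplies the torsion which keeps nearby motions on tori. (For the analogous treatment of another octupole resonance, see \cite{LH22}.)

The plan is as follows.
\begin{itemize}
\item Sections~\ref{ell} and~\ref{hyp} describe the averaged system near $k=5$.
\item Sections~\ref{coex} and~\ref{proofs} prove the co--existence theorem. Section~\ref{two}, which the proof does not use, concerns $k\simeq2$.
\item Section~\ref{kam}, which is independent of Section~\ref{sec2}, states the classical {\sc kam} theorem and proves Theorems~\ref{lift} and~\ref{whisk} and two normal form lemmas.
\end{itemize}

\section{Ellipticity and hyperbolicity near the outer retrograde configuration}\label{sec2}

\subsection{Ellipticity (with a resonant Birkhoff normal form)}\label{ell}

Let $G_1,G_2,G$ be the lengths of the angular momenta of the two planets and of their sum. Let $\ell_j$ be the mean anomalies, $\gamma_j$ the arguments of the perihelia, both measured from the same node of the two orbits, and $\gamma$ the longitude of that node in the invariable plane. We discard the constant direction of the total angular momentum. Then $(\Lambda_j,\ell_j)$, $(G_j,\gamma_j)$, $(G,\gamma)$ are canonical pairs. Put
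\begin{gather*}
\lambda=(\ell_1+\gamma_1+\gamma,\ \ell_2+\gamma_2-\gamma),\qquad z_j=\sqrt{2t_j}\,\exp(i\phi_j)\in\mathbb C\simeq\R^2,\\
t=(\Lambda_1-G_1,\ \Lambda_2-G_2,\ G+G_2-G_1),\qquad\phi=(-\gamma_1-\gamma,\ \gamma-\gamma_2,\ \gamma).
\end{gather*}
Up to signs, $(\Lambda,\lambda,z)$ are the canonical coordinates {\sc rps}$_\pi$ of \cite{P18}. Positions and momenta are real--analytic in them near $z=0$, which is the outer retrograde configuration.\footnote{Indeed, $(\Lambda_j,\lambda_j,z_j)$, $j=1,2$, are Poincar\'e variables in the two orbital planes. These planes are tilted about the node by angles equal to $\sqrt{t_3}$ times analytic functions of the actions.} Our sign convention is $\dot\phi=\partial_tH$, $\dot t=-\partial_\phi H$, that is, $\dot z_j=2i\,\partial_{\bar z_j}H$. The eccentricities $e_j$ and the mutual inclination $\iota$ satisfy
\begin{equation}\label{ei}
e_j^2=1-\frac{G_j^2}{\Lambda_j^2},\qquad1+\cos\iota=\frac{t_3(2G_1-2G_2+t_3)}{2G_1G_2}.
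\end{equation}
The Hamiltonian commutes with $G=\Lambda_1-\Lambda_2-t_1+t_2+t_3$. By reflection in the invariable plane, it is even in $z_3$. The planar problem is $\{z_3=0\}$.

We write ${\rm H}=h+\mu f$ with $h=-\sum m_j^3m_0^2/(2\Lambda_j^2)$, so that $\det h''\ne0$. The Legendre expansion gives
\[
F=F_0(\Lambda)-\frac{m_1m_2}{a_2}\,\alpha^2S,\qquad S=P_2+\alpha P_3+O(\alpha^2),\qquad\alpha=\frac{a_1}{a_2}=\Big(k\frac{m_2}{m_1}\Big)^2,
\]
where $S$ is an analytic function of $(z/\sqrt{\Lambda_2},k,\alpha)$ only. With $s=\sin\iota$ and $g=\gamma_1+\gamma_2$, the classical quadrupole and octupole terms (\cite[Eqs.~(7), (8)]{LML15}; see also \cite[\S2]{LH22}, where $\omega_2=\gamma_2+\pi$) are
\begin{align}
P_2&=\frac{\Lambda_2^3}{8G_2^3}\Big[2+3e_1^2-3\big(1-e_1^2+5e_1^2\sin^2\gamma_1\big)s^2\Big],\label{P2}\\
P_3&=-\frac{15\,e_2}{64(1-e_2^2)^{5/2}}\Big\{e_1(4+3e_1^2)\Big[\big(1-\tfrac{11}4s^2\big)\cos g+\tfrac32s^2\cos(g-2\gamma_1)\Big]\nonumber\\
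&\hspace{12em}+\tfrac{35}4e_1^3s^2\cos(g+2\gamma_1)+O(s^4)\Big\}.\label{P3}
\end{align}
When studying $S$ we take $\Lambda=(k,1)$. By the two symmetries, $S$ contains only the harmonics $\exp(i\nu\cdot\phi)$ with $\nu_1=\nu_2+\nu_3$ and $\nu_3$ even. We call these \emph{admissible}. In particular, $S$ contains only monomials of even degree. All our changes of the coordinates $z$ will commute with both symmetries.

\begin{proposition}\label{bnf}
There is a canonical map $\Phi$, fixing $0$ and analytic in $(z,k,\alpha)$ near $(0,5,0)$, such that
\begin{equation}\label{nf}
S\circ\Phi=\cN(t)+\alpha\re\big(c\,z_1^3z_2z_3^2\big)+O(|z|^8),
\end{equation}
where $\cN$ is a cubic polynomial, $\cN$ and $c$ are analytic in $(k,\alpha)$, and:
\begin{itemize}
\item[\rm(i)] $\Omega:=\cN'(0)=\frac34\big(\frac1k,1,\frac1k-1\big)+O(\alpha)$;
\item[\rm(ii)] at $(k,\alpha)=(5,0)$ one has $c\ne0$ and
\[
\cN''(0)=\frac3{100}\,{\rm T},\qquad{\rm T}=\begin{pmatrix}-1&15&-11\\15&100&-85\\-11&-85&11\end{pmatrix};
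\]
\item[\rm(iii)] if $|z_1|\le\alpha$, the point $\Phi^{-1}(z_1,0,0)$ has $t_1\asymp|z_1|^2$, $t_2\asymp\alpha^2|z_1|^2$, $t_3=0$.
\end{itemize}
\end{proposition}

Let $\nu^\star=(3,1,2)$, and let ${\rm T}_0$ be the upper left $2\times2$ block of ${\rm T}$. We shall use that the following numbers are not zero:
\begin{equation}\label{numbers}
\det{\rm T}=19600,\qquad\det{\rm T}_0=-325,\qquad\nu^\star\cdot{\rm T}(1,0,1)=-106.
\end{equation}

\subsection{Hyperbolicity}\label{hyp}

Fix an integer $N\ge3$ and put
\[
a=25\,(m_2/m_1)^2,\qquad b=a^{N+1},\qquad w=b^7 .
\]
From now on $\alpha=ak^2/25\asymp a$, and $a$ is small, depending on $N$. Implied constants may depend on $N$, but not on the masses.

Let $t^\star(k)$ be the value of $t$ at $\Phi^{-1}(\sqrt{2b},0,0)$, so that $t_1^\star\asymp b$ and $t_2^\star\asymp a^2b$. The function
\[
k\mapsto\nu^\star\cdot\cN'(t^\star(k))=\tfrac34\big(\tfrac5k-1\big)+O(a)
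\]
has bounded derivative and changes sign near $5$. We fix one of its zeros $k_\star=5+O(a)$. Then
\begin{equation}\label{tune}
\nu^\star\cdot\cN'(t^\star)=O(w)\quad\text{and}\quad\nu^\star\cdot\Omega=O(b)\qquad\text{for }|k-k_\star|<w.
\end{equation}
In the original variables $z$, define
\[
U(r)=\big\{|t_1-t_3-b|<w,\ \ t_2<w,\ \ t_3\le r\big\},\qquad r\ge0 .
\]
Modulo rotations, the planar set $U(0)$ is a tiny neighbourhood of the single point $(\sqrt{2b},0,0)$. This is why it fits inside the zone of instability.

\begin{proposition}\label{planar}
Let $|k-k_\star|<w$. Almost every point of $U(0)$ lies on a Kolmogorov torus of $S|_{z_3=0}$ which is hyperbolic for $S$ and on which $|z|^2=O(b)$.
\end{proposition}

\subsection{Co--existence of the two families of tori}\label{coex}

Fix $G$ and reduce by the rotations it generates. Off a null set, the reduced space carries the canonical perihelia coordinates $(\Lambda_1,\Lambda_2,G_2,\Theta;\ell_1,\ell_2,{\rm g}_2,\vartheta)$ of \cite{P18a,P18}. Here $\Lambda_j,\ell_j,G_2$ are as above, ${\rm g}_2$ is an angle, our planar motions are $\Theta=\vartheta=0$, and
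\begin{equation}\label{G1}
G_1^2=G^2+G_2^2-2\Theta^2+2\sqrt{G^2-\Theta^2}\sqrt{G_2^2-\Theta^2}\,\cos\vartheta .
\end{equation}
We need these coordinates only to state the result in the form of \cite{PL}. Fix $c_1\in(0,\frac16]$ and let
\[
\cM_\varepsilon=\big\{\tfrac32<k<6,\ |z|<\varepsilon\big\},\qquad\cB_1=\big\{\Theta^2<c_1^2G\varepsilon^2,\ \vartheta^2<c_1^2\varepsilon^2/G\big\}.
\]
A Lagrangian Diophantine torus of ${\rm H}$ lies in a level of $G$, since its orbits are dense. Being Lagrangian, it is then invariant under the flow of $G$. This flow acts on it freely by translations, so the quotient is a Diophantine torus with one dimension less. The same holds within the planar problem. In the reduced space we define:
\begin{itemize}
\item[--] $\cF(G)$, the union of the quotients of the $5$--dimensional Lagrangian Diophantine tori contained in $\cM_\varepsilon$;
\item[--] $\cH(G)$, the union of the quotients of the $4$--dimensional planar, hyperbolic, Diophantine tori contained in $\cM_\varepsilon$ and Lagrangian in $\{z_3=0\}$.
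\end{itemize}
The manifolds of Theorem~\ref{whisk} lie in the level of $G$ of their torus, and their germs are rotation invariant. So $\cH(G)$ consists of $3$--dimensional tori with $4$--dimensional stable and unstable manifolds.

\begin{theorem}\label{main}
Let $\sigma>0$ and $G_+>0$. There are $c_0\in(0,1)$, independent of the masses, and $\mu_*>0$, depending on the masses but not on $\varepsilon$, $G$, $\alpha_+$, with the following property. If
\[
0<\varepsilon<1,\qquad c_0^{-1}\varepsilon^2<G\le G_+,\qquad(m_2/m_1)^2\le\alpha_+\le c_0\varepsilon^{12},\qquad0<\mu<\mu_*,
\]
then there is a non--empty open set $\cA_\star(G)$ of actions $(\Lambda_1,\Lambda_2,G_2)$, independent of $\mu$, such that the sets
\[
\cQ=\cA_\star(G)\times\T^3\times\cB_1,\qquad\cQ_0=\cA_\star(G)\times\T^3\times\{(0,0)\}
\]
satisfy
\begin{align}
\meas\big(\cF(G)\cap\cQ\big)&\ge(1-\alpha_+^\sigma)\meas\cQ,\label{first}\\
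\meas\big(\cH(G)\cap\cQ_0\big)&\ge(1-\alpha_+)\meas\cQ_0.\label{second}
\end{align}
\end{theorem}

\begin{remark}
We compare this with \cite[Theorem 2.1]{PL}.
\begin{itemize}
\item[(i)] The factors there are $1-(\varepsilon/\varepsilon_*)^\sigma$, with $\varepsilon_*<1$, and $1-\alpha_+/(c_0\varepsilon^{12})$. Ours are larger.
\item[(ii)] The inequality $(m_2/m_1)^2\le\alpha_+$ and the boundedness of $G$ are standing assumptions there, and $c_1$ is a small constant. The bounds on $k$ in $\cM_\varepsilon$ are an allowed choice of the numbers $k_\pm$ of \cite{PL}.
\item[(iii)] The conditions on $\mu$ in \cite{PL} include $\mu<\varepsilon^{2\sigma+9}/(C_*|\log\varepsilon|^{c_*})$, where the unspecified constant $C_*$ depends on the Hamiltonian, hence on the masses. For $C_*=1/\mu_*$ and $\varepsilon<\varepsilon_*=1/3$, this implies $\mu<\mu_*$.
\item[(iv)] Our $\cA_\star$ differs from the set built in the proof of \cite{PL}, and it is thinner: its size is a power of $m_2/m_1$. Accordingly, $\cH(G)$ is not restricted to the region where $P_2$ is hyperbolic. Section~\ref{two} shows that this restriction has to be dropped.
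\end{itemize}
\end{remark}

Besides Proposition~\ref{planar}, the proof uses one more property of the averaged system.

\begin{proposition}\label{shell}
There is $r_0>0$, depending only on $N$, such that, if $|k-k_\star|<w$ and $a^N\le r\le r_0$, then $U(2r)\setminus U(r)$ is covered, up to relative measure $a^N$, by Kolmogorov tori of $S$ contained in $\{|z|^2<10r\}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $N\ge\sigma+3$. Since $a\le25c_0\varepsilon^{12}$, the number $a$ is as small as needed when $c_0$ is small. Below, $o(1)$ refers to $c_0\to0$, and constants may also depend on $c_1$ and $G_+$. Define
\[
\cA_\star(G)=\Big\{\Big|\frac{\Lambda_1}{\Lambda_2}-k_\star\Big|<w,\quad\Big|\frac{\Lambda_1-G-G_2}{\Lambda_2}-b\Big|<w,\quad0<\frac{\Lambda_2-G_2}{\Lambda_2}<w\Big\}.
\]
The three ratios are coordinates on the space of actions, so this set is open and non--empty. On it, $\Lambda_2$ and $G_2$ equal $\frac G4(1+o(1))$. Let
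\[
\cC(r)=\big\{(\Lambda,\lambda,z):\ |k-k_\star|<w,\ z/\sqrt{\Lambda_2}\in U(r)\big\}.
\]
We have $t_1-t_3=\Lambda_1-G-G_2$, and \eqref{G1} gives $t_3=\big(\frac5{2G}\Theta^2+\frac G{10}\vartheta^2\big)(1+o(1))$. Hence, in the reduced space and up to null sets,
\begin{equation}\label{incl}
\cQ_0=\cC(0),\qquad\cC(R/100)\subset\cQ\subset\cC(R),\qquad R:=13c_1^2\varepsilon^2/G.
\end{equation}
For small $c_0$ we have $a\le R\le r_0$.

\emph{Scaling.} The map $(y,x)\mapsto(\kappa^{-1}y,\kappa^2x)$ sends orbits of \eqref{helio} to orbits, up to a constant change of time, and multiplies all actions by $\kappa$. It preserves $\cC(r)$. The variables $(k,\lambda,z/\sqrt{\Lambda_2})$ are scale invariant and parametrize each level of $G$ in $\cC(r)$. In them, the Liouville measure of the level has density proportional to a power of $G/\Lambda_2\simeq4$. So the relative measure of a scale--invariant subset of $\cC(r)$ is the same, up to a bounded factor, on every level of $G$ and in the slab $\{1<\Lambda_2<2\}$. We may therefore estimate it in the slab.

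\emph{Maximal tori.} For each of the finitely many numbers $r=2^ja^N\le r_0$, $j\ge0$, apply Theorem~\ref{lift} in
\[
\cU=\big\{|k-k_\star|<w,\ 1<\Lambda_2<2,\ |z|^2<10r\Lambda_2\big\},
\]
with $E$ the union of the Kolmogorov tori of $F$ in $\cU$. By Proposition~\ref{shell}, there is $\mu_*$, depending only on $N$ and the masses, such that for $\mu<\mu_*$ the resulting tori and their rescalings cover each $\cC(2r)\setminus\cC(r)$ up to relative measure $O(a^N)$. For $r\le R$, those with angular momentum $G$ satisfy $|z|^2<10R\cdot\frac G4(1+o(1))<\varepsilon^2$, so they lie in $\cM_\varepsilon$.

The measure of $U(r)$ is proportional to $r$. We discard $\cC(a^N)$ and sum over the shells with $r\le R$. By \eqref{incl}, the relative measure of $\cQ\setminus\cF(G)$ in $\cQ$ is
\[
O(a^N/R+a^N)=O(a^{N-1}),
\]
which is at most $(a/25)^\sigma\le\alpha_+^\sigma$. This proves \eqref{first}.

\emph{Whiskered tori.} Apply Theorem~\ref{whisk} with $\xi=z_3$, in the planar section of the set $\cU$ with $r=a^N$. By Proposition~\ref{planar}, the relative measure of $\cQ_0\setminus\cH(G)$ tends to $0$ as $\mu\to0$, uniformly in $\varepsilon$ and $G$. After decreasing $\mu_*$, it is at most $a/25\le\alpha_+$.
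\end{proof}

\subsection{Proof of Propositions~\ref{bnf}, \ref{planar} and~\ref{shell}}\label{proofs}

We first expand in $t_3$ at fixed $\Lambda$, $G$, $G_2$. Let $\Gamma=G+G_2=G_1+t_3$, $e^2=1-\Gamma^2/\Lambda_1^2$ and $x=e^2/(1-e^2)$. By \eqref{ei} and \eqref{P2}, up to $O(t_3^2)$,
\begin{gather}
e_1^2=e^2+\frac{2(1-e^2)}\Gamma\,t_3,\qquad s^2=\frac{2G}{\Gamma G_2}\,t_3,\label{lin1}\\
P_2=P_2|_{t_3=0}+\frac{3\Lambda_2^3(1-e^2)}{4\Gamma G_2^4}\,\big(G_2-G-5Gx\sin^2\gamma_1\big)\,t_3 .\label{lin2}
\end{gather}
At fixed $\Lambda$ and $G$, the pairs $(G_2,g)$ and $(t_3,-\gamma_1)$ are canonical.

\begin{proof}[Proof of Proposition~\ref{bnf}]
\emph{Step 1: the form \eqref{nf}, and claims {\rm(i)} and {\rm(iii)}.}
The quadratic part of $P_2$ is $\frac34\big(\frac1k,1,\frac1k-1\big)\cdot t$, which is $\frac3{20}(1,5,-4)\cdot t$ at $k=5$. For admissible $\nu$ we have $\nu\cdot(1,5,-4)=6\nu_2-3\nu_3$, which vanishes only on $\Z\nu^\star$.

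The only other admissible quadratic term of $S$ is $\re(\kappa z_1z_2)$, and $|\kappa|\asymp\alpha$ by \eqref{P3}. Since $\Omega_1+\Omega_2\ne0$, the implicit function theorem gives $\kappa'$, with $|\kappa'|\asymp\alpha$, such that the time--one map of $\im(\kappa'z_1z_2)$ removes this term. We then apply Birkhoff normalization in degrees $4$ and $6$ to all harmonics outside $\Z\nu^\star$. This gives \eqref{nf} and (i). The resonant coefficient is divisible by $\alpha$, because $P_2$ does not depend on $\phi_2$.

The first two components of $\Phi^{-1}(z_1,0,0)$ have moduli $|z_1|\cosh|\kappa'|$ and $|z_1|\sinh|\kappa'|$, up to $O(|z_1|^3)$. This gives (iii).

\emph{Step 2: the torsion.}
At $(5,0)$, the quadratic part of $\cN$ is that of
\[
\langle P_2\rangle=\tfrac14(1-t_2)^{-3}\big(1+\tfrac32e_1^2\big)\big(1-\tfrac32s^2\big).
\]
By \eqref{ei}, up to $O(|t|^3)$ the three factors in parentheses are
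\[
1+3t_2+6t_2^2,\qquad1+\tfrac35t_1-\tfrac3{50}t_1^2,\qquad1-\tfrac{12}5t_3+\tfrac3{25}t_1t_3-3t_2t_3+\tfrac{33}{50}t_3^2 .
\]
The quadratic part of their product is $\frac3{50}\,t\cdot{\rm T}t$.

\emph{Step 3: the resonant coefficient.}
We are free to precede Step 1 by the time--one map $\Phi_0={\rm id}+O(|z|^3)$ of
\[
W=\tfrac12\chi\,t_3\sin2\gamma_1,\qquad\chi=\tfrac12\log\Big(1+\frac{\beta e_1^2}{1-e_1^2}\Big),\qquad\beta=\frac{5G}{G-G_2}.
\]
The function $W$ is analytic in $z$, since $t_1$ divides $\chi$ and $4t_1t_3\sin2\gamma_1=-\im(z_1^2z_3^2)$. To first order in $t_3$ we may replace $\chi$ by $\frac12\log(1+\beta x)$, a function of $G_2$. With $X+iY=\sqrt{2t_3}\exp(i\gamma_1)$, the map $\Phi_0$ then fixes $G_2$ and reads
\begin{equation}\label{squeeze}
(X,Y,g)\mapsto\big(X\exp(\chi/2),\ Y\exp(-\chi/2),\ g+\tfrac12\chi't_3\sin2\gamma_1\big),\qquad\chi'=\partial_{G_2}\chi .
\end{equation}
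The last term of \eqref{lin2} is a multiple of $X^2+(1+\beta x)Y^2$. So $P_2\circ\Phi_0$ is a function of $t$ up to $O(|z_3|^4)$, and the generating functions of Step 1 are now $O(\alpha)+O(|z_3|^4)$. Modulo $O(\alpha^2)+O(|z_3|^4)$, they only add to $S\circ\Phi_0$ their Poisson brackets with this function of $t$. These brackets do not contain the harmonic $\nu^\star$. Hence $c(5,0)$ is the resonant coefficient of $P_3\circ\Phi_0$.

Since $\nu^\star\cdot\phi=-(g+2\gamma_1)$, we need the coefficient $D$ of $t_3\cos(g+2\gamma_1)$ in the braces of \eqref{P3}, after the substitution \eqref{squeeze}. We need it to order $e^3$, at $\Lambda=(5,1)$ and $G_2=1$. There $(\Gamma,G,\beta)=(5,4,\frac{20}3)+O(e^2)$. Before the substitution, by \eqref{lin1}, the braces are
\[
o_0\cos g+t_3\big[o_1\cos g+(14e^3+O(e^5))\cos(g+2\gamma_1)+O(e)\cos(g-2\gamma_1)\big]+O(t_3^2),
\]
with $o_0=e(4+3e^2)$ and
\[
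o_1=\frac{(4+9e^2)(1-e^2)}{e\Gamma}-\frac{11G}{2\Gamma}\,o_0=\frac4{e\Gamma}\Big(1-\frac{83}4e^2+O(e^4)\Big).
\]
The substitution turns $t_3$ into $t_3(\cosh\chi+\sinh\chi\cos2\gamma_1)$. It changes the harmonics $\pm2\gamma_1$ of $t_3\exp(2i\gamma_1)$ only by $O(\chi^2t_3)=O(e^4t_3)$. Therefore
\[
D=\tfrac14o_0\chi'+\tfrac12o_1\sinh\chi+14e^3+O(e^5).
\]
Moreover,
\begin{align*}
\chi'&=\frac{\beta}{2(1+\beta x)}\Big(\frac x{G-G_2}-\frac{2(1+x)}\Gamma\Big)=-\frac\beta\Gamma\Big(1-\frac{13}2e^2+O(e^4)\Big),\\
\sinh\chi&=\frac{\beta x}{2\sqrt{1+\beta x}}=\frac{\beta e^2}2\Big(1-\frac73e^2+O(e^4)\Big).
\end{align*}
The terms $\mp\beta e/\Gamma$ cancel exactly, and we obtain
\[
D=\Big[\frac43\Big(\frac{13}2-\frac34-\frac{83}4-\frac73\Big)+14\Big]e^3+O(e^5)=-\frac{82}9\,e^3+O(e^5).
\]
Thus $c(5,0)\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{planar}]
Up to a rotation, every point of $U(0)$ is $O(\sqrt w)$--close to $(\sqrt{2b},0,0)$. In the coordinates of \eqref{nf}, which we now use, it therefore has $t=t^\star+O(\sqrt{bw})=t^\star+O(b^4)$.

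On $\{z_3=0\}$ put $t=t^\star+\varrho I$, with $\varrho=a^3b\ll t_2^\star$. Since $b\le a^4$, we have $b^4\le a^2\varrho^2$. On a fixed complex neighbourhood of $\{I=0\}$, and up to a constant,
\[
S/\varrho=\cN'(t^\star)\cdot I+\varrho\,Q(I,\phi_1+\phi_2),\qquad Q=\tfrac3{200}\,I\cdot{\rm T}_0I+O(a).
\]
By Lemma~\ref{oneangle}, a map $O(\varrho)$--close to the identity turns this into a function of the actions, with Hessian $\varrho(\frac3{100}{\rm T}_0+O(a))$. This matrix is invertible by \eqref{numbers}. So almost every point of $U(0)$ lies on a Kolmogorov torus, and on this torus $t=t^\star+O(\varrho^2)$.

Let $A=c\,z_1^3z_2$ and $V=\im(Az_3^2)$. On the torus $|A|\asymp ab^2$, so $V$ is indefinite in $z_3$. By \eqref{nf},
\[
\dot V=4\alpha|A|^2|z_3|^2+\big(\nu^\star\cdot\cN'(t)\big)\re(Az_3^2)+O(|z|^{10}|z_3|^2)+O(|z_3|^4).
\]
The first coefficient is $4\alpha|A|^2\asymp a^3b^4$. By \eqref{tune}, the second term is $O(\varrho^2|A|)|z_3|^2=O(a^7b^4)|z_3|^2$. The third is $O(b^5)|z_3|^2=O(a^4b^4)|z_3|^2$. Hence the quadratic part of $\dot V$ is positive definite.
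\end{proof}

\begin{proof}[Proof of Proposition~\ref{shell}]
Apply only the linear part of $\Phi$, which is ${\rm id}+O(\alpha)$. Then replace $z$ by $\sqrt r\,z$ and divide the Hamiltonian by $r$. Up to a constant, it becomes
\[
\Omega\cdot t+r\,Q(t,2\phi_1+2\phi_3)+r\alpha\,S_1(z),\qquad\langle Q\rangle=\tfrac3{200}\,t\cdot{\rm T}t+O(r+a).
\]
Here $Q$ comes from the terms of degree at least $4$ in $P_2$, and $Q$, $S_1$ are holomorphic and uniformly bounded on a large ball. Since $b/r\le a$, the shell is $O(a)$--close to
\[
\cZ=\{1\le t_1=t_3\le2,\ z_2=0\}.
\]
Its volume is at least $(w/r)^2\ge a^{14N+14}$.

Apply Lemma~\ref{oneangle} to the first two terms, near $\cZ$, and divide by $r$ again, which is a change of time. We get $h_1(t)+\alpha S_2$, with $S_2$ bounded and
\[
h_1=r^{-1}\Omega\cdot t+\tfrac3{200}\,t\cdot{\rm T}t+O(r+a).
\]
By \eqref{tune}, $\nu^\star\cdot h_1'=\frac3{100}\nu^\star\cdot{\rm T}t+O(r+a)$. By \eqref{numbers}, this is bounded and has modulus at least $1$ on a fixed complex neighbourhood of $\cZ$. Also, $|(1,0,1)\cdot h_1'|\asymp1/r$. Every admissible $\nu$ equals $\nu_2\nu^\star+(\nu_3-2\nu_2)(1,0,1)$. So, given $M$, if $r_0$ is small enough,
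\[
|\nu\cdot h_1'|\ge1\qquad\text{for all admissible }\nu\ne0\text{ with }|\nu_2|\le M.
\]
Lemma~\ref{average} removes these harmonics up to $O(a^M)$, by a map $O(a)$--close to the identity. The remaining non--zero harmonics have $|\nu_2|>M$, so their sum is $O(|z_2|^M)$. The Hamiltonian is now
\[
h_2(t)+O(a^M)+O(|z_2|^M),\qquad h_2''=\tfrac3{100}{\rm T}+O(r+a).
\]
The shell is now $O(r+a)$--close to $\cZ$, and it still has $z_2=O(a)$.

Discard the set $\{t_2\le a^{15N+15}\}$ and pass to the variables $(t,\phi)$. On the complex $a^{15N+16}$--neighbourhood of the tori $\{t={\rm const}\}$ which meet the rest of the shell, the perturbation is $O(a^M)$. Since $\det{\rm T}\ne0$, Theorem~\ref{KAM} applies with $\eta=a$, for $M$ large depending only on $N$. The part of the shell not covered by Kolmogorov tori has volume $O(a^{15N+15})$, hence relative measure $O(a^{N+1})$, which is at most $a^N$. The tori are $O(r+a)$--close to $\cZ$, where $|z|^2\le8$. In the original variables they therefore lie in $\{|z|^2<10r\}$.
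\end{proof}

\subsection{The region where the quadrupole is hyperbolic}\label{two}

By \eqref{lin2}, planar motions are hyperbolic for $P_2$ when $0<G_2-G<5Gx$, that is, on
\[
\cA_{\rm hyp}(G)=\big\{G<G_2<\Lambda_2,\ \ (G+G_2)^2(4G+G_2)<5G\Lambda_1^2\big\}.
\]
The set $\cA_\star$ of \cite{PL} is contained in $\cA_{\rm hyp}(G)$ and has $k\simeq2$. The argument of \cite{PL} uses a non--resonant Birkhoff normal form there. However, $\Omega_1+\Omega_3$ vanishes at $(k,\alpha)=(2,0)$, and $P_2$ contains the quartic term $\re(z_1^2z_3^2)$. This resonance has the following effect.

\begin{proposition}\label{ratio2}
Fix $G$, let $\varepsilon$ be small, and let $m_2/m_1$ be small depending on $\varepsilon$. For every $\cA\subset\cA_{\rm hyp}(G)$ of finite positive measure and all sufficiently small $\mu$, at most half of $\cA\times\T^3\times\cB_1$ lies on orbits contained in $\cM_\varepsilon$.
\end{proposition}

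\begin{proof}
Consider points of $\overline{\cM_\varepsilon}$ with actions in the closure of $\cA_{\rm hyp}(G)$. They satisfy $0\le\Lambda_1-\Gamma\le t_1$ and $0\le G_2-G\le5Gx$, so $(\Lambda_1,\Lambda_2,G_2)=(2G,G,G)+O(\varepsilon^2)$. Choose $\delta>0$ so that $\{t_3<\delta\}$ occupies at most a quarter of $\cB_1$. The points with $t_3\ge\delta$ form a compact set $\mathcal X$.

At fixed $\Lambda,G,G_2$, write $P_2=K_0(t_3)\cos^2\gamma_1+K_1(t_3)\sin^2\gamma_1$. By \eqref{lin2}, $K_0(0)=K_1(0)$ and $K_0'(0)\ge0\ge K_1'(0)$. For the actions $(2G,G,G)$, formula \eqref{ei} gives $s^2=e_1^2=t_3/G+O(t_3^2)$, and then $8K_0=2+3e_1^4$ and $8K_1=2-12e_1^4$. By continuity, for small $\varepsilon$ we have $K_0''>0>K_1''$ on $[0,\varepsilon^2]$. So $K_0'>0>K_1'$ and $K_0>K_1$ on $(0,\varepsilon^2]$. The flow of $P_2$ is
\[
\dot t_3=(K_1-K_0)\sin2\gamma_1,\qquad\dot\gamma_1=-K_0'\cos^2\gamma_1-K_1'\sin^2\gamma_1 .
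\]
It points strictly into the sectors $\sin2\gamma_1\le0$, and $\dot t_3>0$ in their interior. An orbit starting there therefore reaches $t_3=\varepsilon^2$ in finite time. In the other sectors the same happens in the past. So every orbit of $P_2$ from $\mathcal X$ leaves $\{|z|\le\varepsilon\}$. By compactness, so does every orbit of $S$ from $\mathcal X$, if $\alpha$ is small.

Now start an orbit of ${\rm H}$ in $\mathcal X$, at a value $\Lambda^0$ for which $h'(\Lambda^0)$ is Diophantine. By \eqref{onestep} below and Gronwall's inequality, over times $O(1/\mu)$ we have $\Lambda=\Lambda^0+O(\mu)$, and $z$ follows the flow of $\mu F(\Lambda^0,\cdot)$ up to $O(\mu)$. So this orbit leaves $\cM_\varepsilon$ for all small $\mu$. We conclude by dominated convergence.
\end{proof}

\section{Classical {\sc kam} theory}\label{kam}

We use the classical theorem in the following form, which records that its constants depend polynomially on the data.

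\begin{theorem}\label{KAM}
For $n\ge2$ and $A\ge1$ there are $M$ and $\eta_0>0$ such that the following holds for $0<\eta<\eta_0$. Let $D\subset\R^n$ have diameter at most $10$. Let $H=h(I)+f(I,\varphi)$ be real--analytic on the complex $\eta^A$--neighbourhood of $D\times\T^n$, with
\[
|h''|\le\eta^{-A},\qquad|\det h''|\ge\eta^A,\qquad|f|\le\eta^M
\]
there. Then, up to measure $\eta^A$, the set $D\times\T^n$ is covered by Lagrangian Diophantine tori, with conjugacies $\psi\mapsto(I_0+v(\psi),\psi+u(\psi))$ satisfying $|v|,|u'|\le\eta^A$.
\end{theorem}

This is \cite[Theorem 1]{BC18}, applied with analyticity widths $r_0=\eta^A$ and $s=\eta^{A+1}$. The bound on $u'$ is among the estimates in its proof, and comes from \cite[Theorem A]{Po01}.

After increasing $M$, these are Kolmogorov tori. Indeed, apply the theorem with a much larger exponent $A'$. Since the torus is Lagrangian, the map
\[
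(J,\psi)\mapsto\big(I_0+v(\psi)+(1+u'(\psi))^{-\top}J,\ \psi+u(\psi)\big)
\]
is canonical. In these coordinates $B=(1+u')^{-1}\partial_I^2H\,(1+u')^{-\top}=h''(I_0)+O(\eta^{A'-2A})$, so $\langle B\rangle$ is invertible.

\subsection{Proof of Theorem~\ref{lift}}

\emph{Step 1: near one torus.}
Fix $(\Lambda^0,z^0)\in E$ such that $\omega_0=h'(\Lambda^0)$ is Diophantine, with constants $\gamma,\tau$. This excludes only a null subset of $E$. Let $\cT$ be the Kolmogorov torus through $z^0$, with coordinates $(J,\psi)$ and frequency $\omega$. In this step, constants may depend on all these data.

With $L=\Lambda-\Lambda^0$, we have $F={\rm const}+\omega\cdot J+L\cdot u(\psi)+O(|L,J|^2)$. Solve $\omega\cdot\partial_\psi v=u-\langle u\rangle$. The time--one map of $L\cdot v(\psi)$ preserves $L$, commutes with the $\lambda$--average and does not change $B$. It gives
\[
F={\rm const}+\omega\cdot J+\langle u\rangle\cdot L+F_2(L,J,\psi)+O(|L,J|^3),\qquad\partial_J^2F_2=B,
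\]
where $F_2$ is quadratic in $(L,J)$.

Put $\mu=\eta^4$, replace $(L,J)$ by $\eta(L,J)$ and divide $H_\mu$ by $\eta$. On a fixed complex neighbourhood of $\{|L|,|J|\le2\}$, we obtain $\hat h(L)+\eta^3f$, with $f$ bounded and $\hat h=\eta^{-1}h(\Lambda^0+\eta L)$. Since $\hat h'=\omega_0+O(\eta)$,
\[
|\nu\cdot\hat h'|\ge\tfrac\gamma2|\nu|^{-\tau}\qquad\text{for }0<|\nu|\le K:=\eta^{-1/(2\tau+2)}.
\]
Let $M$ be arbitrary. Lemma~\ref{average}, with small parameter $\eta^3$, removes these harmonics in $\lambda$. The harmonics with $|\nu|>K$ are exponentially small in $K$. Up to a constant, we are left with
\[
\hat h(L)+\eta^4\langle u\rangle\cdot L+\eta^4\big(\omega\cdot J+\eta R(L,J,\psi)\big)+O(\eta^M),\qquad R=F_2+O(\eta).
\]
Apply the lemma again, to $\omega\cdot J+\eta R$, and remove all non--zero harmonics in $\psi$. This preserves $L$. The result is $h_*(L,J)+O(\eta^M)$, with
\[
h_*''=\begin{pmatrix}\eta\,\big(h''(\Lambda^0)+O(\eta)\big)&O(\eta^5)\\O(\eta^5)&\eta^5\big(\langle B\rangle+O(\eta)\big)\end{pmatrix},\qquad|\det h_*''|\asymp\eta^{n+5m}.
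\]
So Theorem~\ref{KAM} applies on $\{|L|,|J|\le1\}$, with any large $A$. Return to the original variables. For some $c>0$, the $c\eta$--neighbourhood of $\{\Lambda^0\}\times\T^n\times\cT$ is covered by Lagrangian Diophantine tori lying within distance $O(\eta)$ of it, up to a set whose measure is smaller than any power of $\mu$.

\emph{Step 2: dominated convergence.}
Let $Y=E\times\T^n$, and let $X_\mu$ be its uncovered part. For $p\in Y$, let $d_\mu(p)$ and $D_\mu(p)$ be the proportions of the ball of centre $p$ and radius $\mu$ occupied by $X_\mu$ and by $Y$. By Step 1, $d_\mu\to0$ almost everywhere on $Y$. By Lebesgue's density theorem, $D_\mu\to1$ almost everywhere on $Y$. By Fubini's theorem, $\int_Yd_\mu=\int_{X_\mu}D_\mu$. Hence
\[
\meas X_\mu\le\int_Yd_\mu+\int_Y(1-D_\mu)\longrightarrow0.\qquad\square
\]

\subsection{Proof of Theorem~\ref{whisk}}

\emph{Step 1: the tori.}
Fix $\Lambda^0$ and $\cT$ as above, now within $\{\xi=0\}$, and let $V(z,\xi)$ be the quadratic form of $\cT$. Solve $\omega_0\cdot\partial_\lambda\chi=(f-F)|_{\Lambda=\Lambda^0,\,\mu=0}$ for $\chi(\lambda,z,\xi)$, even in $\xi$. The time--one map of $\mu\chi$ is $O(\mu)$--close to the identity and turns $H_\mu$ into
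\begin{equation}\label{onestep}
h(\Lambda)+\mu F|_{\Lambda=\Lambda^0}+\mu\,O(|\Lambda-\Lambda^0|+\mu),
\end{equation}
with an analytic remainder, even in $\xi$. Since $V$ does not depend on $(\Lambda,\lambda)$, its derivative along this flow is $\mu$ times its derivative along the flow of $F(\Lambda^0,\cdot)$, plus $\mu\,O(|\Lambda-\Lambda^0|+\mu)|\xi|^2$. So, for small $\mu$, all invariant tori of $H_\mu|_{\xi=0}$ in a fixed neighbourhood of $\{\Lambda^0\}\times\T^n\times\cT$ are hyperbolic. They include those given by Step 1 of the previous proof, applied to $H_\mu|_{\xi=0}$. Step 2 of that proof now gives the measure statement.

\emph{Step 2: the whiskers.}
We use Perron's method. Let $\Psi(\theta+\omega t)$ be the orbits on one of the tori, and $X$ the Hamiltonian vector field. By evenness, the linearized equation $\dot y=DX(\Psi(\theta+\omega t))y$ splits into two parts.

The part tangent to $\{\xi=0\}$ has a propagator growing at most linearly in both time directions. Indeed, the propagator is bounded on the tangent bundle of the torus. Since the torus is Lagrangian, it is also bounded on the quotient bundle, by duality.

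The $\xi$--part admits a bounded quadratic form with uniformly definite derivative. It therefore has an exponential dichotomy on both half--lines \cite[Lecture 7]{Co78}, say with rate $2\kappa$. As it preserves area, exactly one direction decays in the future and one in the past. These directions are distinct, because $V$ is negative on the first and positive on the second.

Let $Y^0$ be the Banach space of continuous functions on $[0,\infty)$ with norm $\sup\exp(\kappa t)|y(t)|$, and let $Y^1=\{y:\ y,\dot y\in Y^0\}$. The map
\[
(\theta,y)\mapsto\dot y-X\big(\Psi(\theta+\omega t)+y\big)+X\big(\Psi(\theta+\omega t)\big)
\]
is analytic from a neighbourhood of $\{y=0\}$ in $\T^{n+m}\times Y^1$ to $Y^0$. At $y=0$ its $y$--derivative is onto: use variation of constants, integrating the contracting component from $0$ and all the others from $+\infty$. Its kernel is the line of exponentially decaying solutions. So the zero set is an analytic manifold of dimension $n+m+1$ near $\{y=0\}$. The map $(\theta,y)\mapsto\Psi(\theta)+y(0)$ is injective on the compact set $\{y=0\}$ and an immersion of that manifold along it, hence an embedding nearby. Its image is $\cW_{\rm s}$. Reversing time gives $\cW_{\rm u}$. Since the two decaying directions are distinct, the local manifolds meet only in the torus. $\quad\square$

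\subsection{Normal form theory}

Both lemmas are standard, and we include their proofs. Each pair $(t_j,\phi_j)$ is either an action--angle pair or the polar form of a rectangular pair $z_j$. Other canonical variables may be present. Functions are real--analytic on a fixed complex neighbourhood of a compact set invariant under translations of $\phi$. The conclusions hold on any fixed smaller neighbourhood.

\begin{lemma}\label{average}
Let $H=h(t)+\eta R$ with $|R|\le C$. Let $\mathbb L=-\mathbb L$ be a set of non--zero harmonics such that $|\nu\cdot h'(t)|\ge\gamma|\nu|^{-\tau}$ for $\nu\in\mathbb L$, and let $\Pi$ delete these harmonics. For every $M$ and all small $\eta$ there is a canonical map $\Phi={\rm id}+O(\eta)$ such that
\[
H\circ\Phi=h+\eta Z+O(\eta^M),\qquad Z=\Pi Z=\Pi R+O(\eta).
\]
The constants depend only on $M,C,\gamma,\tau$ and the neighbourhoods. The generating functions inherit from $R$ every invariance under translations of angles.
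\end{lemma}

\begin{proof}
Suppose $H=h+\eta Z+\eta^jR_j$ with $Z=\Pi Z$, as is the case for $j=1$ with $Z=0$. The harmonics $R_{j,\nu}$ of $R_j$ decay exponentially on a slightly smaller domain. So $\chi=\sum_{\nu\in\mathbb L}R_{j,\nu}/(i\nu\cdot h')$ is bounded there. Along the flow of $\eta^j\chi$ we have $\dot h=-\eta^j(R_j-\Pi R_j)$, whatever the size of $h$. Its time--one map therefore turns $H$ into $h+\eta Z+\eta^j\Pi R_j+O(\eta^{j+1})$. Repeat until $j=M$.
\end{proof}

\begin{lemma}\label{oneangle}
Let $H=\Omega\cdot t+\varrho\,Q(t,\nu\cdot\phi)$, where $\nu$ is a fixed integer vector, $Q$ is holomorphic and bounded, and $\nu\cdot\Omega$ is bounded away from $0$. For small $\varrho$ there is a canonical map $\Phi={\rm id}+O(\varrho)$ such that $H\circ\Phi=\Omega\cdot t+\varrho\langle Q\rangle+O(\varrho^2)$ depends on $t$ only. If $\nu_j=0$, then $\Phi$ preserves $t_j$ and is analytic also at $z_j=0$.
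\end{lemma}

\begin{proof}
By the contraction principle, the equation
\[
(\nu\cdot\Omega)\,u+Q(t+\varrho u\nu,\varphi)=\big\langle Q(t+\varrho u\nu,\cdot)\big\rangle
\]
has a bounded holomorphic solution $u(t,\varphi)$ with zero average in $\varphi$. Let $\partial_\varphi\Sigma=u$. The generating function $t\cdot\phi+\varrho\,\Sigma(t,\nu\cdot\phi)$, in the new actions and old angles, defines $\Phi$. If $\nu_j=0$, this map only rotates $z_j$, by an angle analytic in $(t,\nu\cdot\phi)$.
\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{A63} V.~I. Arnold. Small denominators and problems of stability of motion in classical and celestial mechanics. \emph{Russian Math. Surveys}, 18(6):85--191, 1963.

\bibitem{BC18} L.~Biasco and L.~Chierchia. Explicit estimates on the measure of primary KAM tori. \emph{Ann. Mat. Pura Appl.}, 197:261--281, 2018. arXiv:1612.01903.

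\bibitem{CP10} L.~Chierchia and G.~Pinzari. Properly--degenerate KAM theory (following V.~I. Arnold). \emph{Discrete Contin. Dyn. Syst. Ser. S}, 3(4):545--578, 2010.

\bibitem{Co78} W.~A. Coppel. \emph{Dichotomies in Stability Theory}. Lecture Notes in Math. 629, Springer, 1978.

\bibitem{EFK15} L.~H. Eliasson, B.~Fayad and R.~Krikorian. Around the stability of KAM tori. \emph{Duke Math. J.}, 164:1733--1775, 2015.

\bibitem{F02} J.~F\'ejoz. Quasiperiodic motions in the planar three--body problem. \emph{J. Differential Equations}, 183:303--341, 2002.

\bibitem{JM66} W.~H. Jefferys and J.~Moser. Quasi--periodic solutions for the three--body problem. \emph{Astron. J.}, 71:568--578, 1966.

\bibitem{LH22} H.~Lei and X.~Huang. Quadrupole and octupole order resonances in non--restricted hierarchical planetary systems. arXiv:2207.05362, 2022.

\bibitem{LZ76} M.~L. Lidov and S.~L. Ziglin. Non--restricted double--averaged three body problem in Hill's case. \emph{Celestial Mech.}, 13:471--489, 1976.

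\bibitem{LML15} B.~Liu, D.~J. Mu\~noz and D.~Lai. Suppression of extreme orbital evolution in triple systems with short--range forces. \emph{Mon. Not. R. Astron. Soc.}, 447:747--764, 2015. arXiv:1409.6717.

\bibitem{MG95} A.~Morbidelli and A.~Giorgilli. Superexponential stability of KAM tori. \emph{J. Stat. Phys.}, 78:1607--1617, 1995.

\bibitem{P18} G.~Pinzari. On the co--existence of maximal and whiskered tori in the planetary three--body problem. \emph{J. Math. Phys.}, 59:052701, 2018.

\bibitem{P18a} G.~Pinzari. Perihelia reduction and global Kolmogorov tori in the planetary problem. \emph{Mem. Amer. Math. Soc.}, 255(1218), 2018.

\bibitem{PL} G.~Pinzari and X.~Liu. Quantitative KAM theory, with an application to the three--body problem. \emph{J. Nonlinear Sci.}, 33:90, 2023. Our references are to the text of arXiv:2302.00279.

\bibitem{Po01} J.~P\"oschel. A lecture on the classical KAM theorem. \emph{Proc. Sympos. Pure Math.}, 69:707--732, 2001. arXiv:0908.2234.

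\bibitem{Z14} L.~Zhao. Quasi--periodic solutions of the spatial lunar three--body problem. \emph{Celestial Mech. Dynam. Astronom.}, 119:91--118, 2014.

\end{thebibliography}
\end{document}
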